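\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of Panchenko's deviation inequality
for monotonic Boolean functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Panchenko deduced from Talagrand's convex hull inequality that a
monotone function on $\{0,1\}^m$ with monotone increments has Gaussian
upper deviations on the scale of its local Lipschitz norm. We prove this
from scratch in about a page, by an induction in which the parameter of
Chernoff's bound may depend on the point of the cube. The proof gives the
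stated bound $e^{-t/2}$ for every Bernoulli parameter $p\geq 1/2$. For
$p<1/2$ that bound is false, and the same proof gives
$e^{-t/(4(1-p))}$, where the constant is optimal.
\end{abstract}

\vskip 5mm

\section{Introduction and main results.}

In this note we give an elementary proof of the main theorem of
Panchenko \cite{Pan}. It needs no concentration inequality and no notion
of distance to a set. Along the way we make two necessary corrections to
the statement.

Fix $0<p<1$ and put $q=1-p$. Let $\X=\{0,1\}$, and let $\p$ be the measure
on $\X^m$ under which the coordinates are independent and equal to $1$
with probability $p$. For $Z:\X^m\to\Reals$ set
$$
V_i(x)=Z(x)-Z(x_1,\ldots,x_{i-1},0,x_{i+1},\ldots,x_m),
\qquad
V(x)=\sum_{i=1}^m V_i^2(x).
$$
Throughout the paper
$$
\kappa=\max(q,1/2).
$$
We prove the following.

\begin{theorem}\label{main}
Suppose that $Z,V_1,\ldots,V_m$ are non-decreasing in each coordinate.
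Then for all $a\in\Reals$ and $t>0$,
\begin{equation}
\p\bigl(Z\geq a+\sqrt{Vt},\ Z>a\bigr)\,\p(Z\leq a)
\leq e^{-t/(4\kappa)}=
\begin{cases}
e^{-t/2}, & p\geq 1/2,\\
e^{-t/(4q)}, & p<1/2.
\end{cases}
\label{tail}
\end{equation}
\end{theorem}

Theorem 1 of \cite{Pan} has the same hypotheses, but it is stated without
the condition $Z>a$ and with the bound $e^{-t/2}$ for all $p$. In that
form it is false. The next result shows that both changes are forced:
we recover the constant $1/2$ for every $p$ for which it is correct, and
we get the best possible constant for the remaining $p$.

\begin{theorem}\label{sharp}
(1) Let $Z$ be as in Theorem \ref{main}. If $a\neq Z(0,\ldots,0)$, then
$Z\geq a+\sqrt{Vt}$ already implies $Z>a$. If $a=Z(0,\ldots,0)$, then
(\ref{tail}) without the condition $Z>a$ fails for all large $t$.

(2) Fix $p$, $c>1/(4q)$ and $K>0$. Theorem \ref{main} becomes false if the
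right-hand side of (\ref{tail}) is replaced by $Ke^{-ct}$. In particular,
the bound $e^{-t/2}$ fails for every $p<1/2$.
\end{theorem}

Neither change affects the application to $k$-cycles in \cite{Pan}. There
the inequality is needed only on an event where $Z>a$, and doubling $t$
only changes an unspecified constant $C(k)$.

To explain what is simplified, let us recall the existing argument. Let
$\A=\{Z\leq a\}$, and let $f_c(\A,x)$ be the Euclidean distance from $x$
to the convex hull of $\A$. In \cite{Pan} one telescopes $Z$ along a path
from $x$ to a point of $\A$, and then uses the dual description of $f_c$,
to obtain
\begin{equation}
Z(x)-a\leq f_c(\A,x)\sqrt{V(x)}.
\label{pointwise}
\end{equation}
All of the probabilistic work is then done by Talagrand's inequality
\cite{Ta95},
\begin{equation}
\p(\A)\,\p\bigl(f_c^2(\A,x)\geq t\bigr)\leq e^{-t/4}.
\label{tal}
\end{equation}
(The version with $e^{-t/2}$ quoted in \cite{Pan} is a result about the
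uniform measure. This is the source of the incorrect constant.)
The inductive proof of (\ref{tal}), see \cite{Ta88}, \cite{JS},
\cite{Ta95}, interpolates between the convex hulls of two sections of
$\A$, applies H\"older's inequality, optimizes the interpolation parameter
over $[0,1]$, and estimates the resulting piecewise defined function.
Pollard \cite{Pol} replaces the last step by a concavity lemma. One can
also use couplings and relative entropy \cite{Mar} or, with a worse
constant, the entropy method \cite{BLM}, \cite{Led}. We know of no earlier
proof of Panchenko's inequality that avoids (\ref{tal}).

We show instead that
\begin{equation}
\p(Z\leq a)\,\e\exp\bigl(\lambda(Z-a)-\kappa\lambda^2V\bigr)\leq 1
\label{key}
\end{equation}
for every non-negative {\it function} $\lambda=\lambda(x)$. This freedom
serves two purposes. We can choose the best $\lambda$ at each point, so
that (\ref{tail}) follows from Markov's inequality. We can also take the
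values of $\lambda$ from the face $x_m=1$ and use them on the face
$x_m=0$, which is what makes an induction on $m$ work. The convex hull,
its dual description, the telescoping and the optimized interpolation all
disappear. What remains is one induction, Jensen's inequality and the sign
of one derivative. The argument even applies to functions for which
(\ref{pointwise}) is false; see the remark at the end of Section 2.

Several ingredients come from earlier work. The plan of splitting along
the last coordinate and comparing one face with both sections of $\A$ is
Talagrand's \cite{Ta88}, and our use of Jensen's inequality is a dual
counterpart of his use of H\"older's. Lemma \ref{two} below is a
$p$-dependent form of the inequality $e^{s-s^2}\leq 2-e^{-s}$ used by
Johnson and Schechtman \cite{JS} and by Maurey \cite{Mau}. For constant
$\lambda$, exponential moments like the one in (\ref{key}) are standard in
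the study of self-normalized processes \cite{PKL}. Finally, $p$-dependent
infimum-convolution and transport inequalities for Bernoulli measures
appear in \cite{Sam} and \cite{GRST}, and we do not claim that the
constant in (\ref{tail}) is beyond the reach of those methods.

\section{Proof of Theorem 1.}

We begin with the only computation that we need.

\begin{lemma}\label{two}
For all $s\geq 0$ we have
$\bigl(q+pe^{-s}\bigr)\bigl(q+pe^{s-\kappa s^2}\bigr)\leq 1$.
\end{lemma}
{\bf Proof.}
The product equals $1$ at $s=0$, and its derivative is
$$
pe^{s-\kappa s^2}
\Bigl[q(1-2\kappa s)-qe^{\kappa s^2-2s}-2\kappa ps\,e^{-s}\Bigr].
$$
For $s\geq 1$ the bracket is negative, because $2\kappa\geq 1$. For
$s\leq 1$ we have $e^{-s}\geq 1-s\geq 0$, so the bracket is at most
$$
q(1-2\kappa s)-q(1-s)^2-2\kappa ps(1-s)
=-2(\kappa-q)s(1-s)-q(2\kappa-1)s^2\leq 0.
$$
\qed

\begin{proposition}\label{moment}
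If $Z$ is as in Theorem \ref{main}, then (\ref{key}) holds for every
$a\in\Reals$ and every function $\lambda:\X^m\to[0,\infty)$.
\end{proposition}
{\bf Proof.}
We use induction on $m$. For $m=0$ the cube is a single point, $V=0$, and
the claim is that $I(Z\leq a)e^{\lambda(Z-a)}\leq 1$, which is clear.

Let $m\geq 1$ and $G=\exp(\lambda(Z-a)-\kappa\lambda^2V)$. For $j=0,1$,
let $Z_j,\lambda_j,G_j$ be the functions on $\X^{m-1}$ obtained from
$Z,\lambda,G$ by setting $x_m=j$. Each $Z_j$ satisfies the hypotheses, and
the role of $V$ for $Z_j$ is played by $W_j(y)=\sum_{i<m}V_i^2(y,j)$.
We have
\begin{equation}
V(\cdot,0)=W_0,\qquad V(\cdot,1)=W_1+(Z_1-Z_0)^2,\qquad W_0\leq W_1,
\label{faces}
\end{equation}
where the last relation holds because $0\leq V_i(y,0)\leq V_i(y,1)$.
Put $\alpha_j=\p(Z_j\leq a)$, so that $\alpha_1\leq\alpha_0$. There is
nothing to prove if $\alpha_0=0$. Otherwise write
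$\alpha_1=\alpha_0e^{-u}$ with $u\in[0,\infty]$.

Let $S=\lambda_1(Z_1-Z_0)\geq 0$. By (\ref{faces}),
\begin{align*}
G_0&=\exp\bigl(\lambda_0(Z_0-a)-\kappa\lambda_0^2W_0\bigr),\\
G_1e^{\kappa S^2}
&=\exp\bigl(\lambda_1(Z_1-a)-\kappa\lambda_1^2W_1\bigr),\\
G_1e^{\kappa S^2-S}
&\leq\exp\bigl(\lambda_1(Z_0-a)-\kappa\lambda_1^2W_0\bigr).
\end{align*}
The induction hypothesis for the pairs $(Z_0,\lambda_0)$,
$(Z_1,\lambda_1)$ and $(Z_0,\lambda_1)$ therefore gives
$$
\alpha_0\,\e G_0\leq 1,\qquad
\alpha_0\,\e\bigl(G_1e^{\kappa S^2}\bigr)\leq e^{u},\qquad
\alpha_0\,\e\bigl(G_1e^{\kappa S^2-S}\bigr)\leq 1,
$$
the middle bound being vacuous if $u=\infty$. Both $e^{\kappa S^2}$ and
$e^{\kappa S^2-S}$ are convex functions of $S$. Apply Jensen's inequality
to the last two bounds, for the probability density $G_1/\e G_1$. With
$s=\e(G_1S)/\e G_1\geq 0$ and $v=\min(u,s)$, we get
$$
\alpha_0\,\e G_1\leq
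\min\bigl(e^{u-\kappa s^2},\,e^{s-\kappa s^2}\bigr)
=e^{v-\kappa s^2}\leq e^{v-\kappa v^2}.
$$
Since also $e^{-u}\leq e^{-v}$, Lemma \ref{two} yields
$$
\p(Z\leq a)\,\e G
=\bigl(q+pe^{-u}\bigr)\bigl(q\alpha_0\,\e G_0+p\alpha_0\,\e G_1\bigr)
\leq\bigl(q+pe^{-v}\bigr)\bigl(q+pe^{v-\kappa v^2}\bigr)\leq 1.
$$
\qed

\noindent{\bf Proof of Theorem 1.}
Let $B=\{Z\geq a+\sqrt{Vt},\ Z>a\}$. Take $\lambda=t/(2\kappa(Z-a))$ on
$B$ and $\lambda=0$ elsewhere. On $B$ we have $Vt\leq(Z-a)^2$, and hence
$$
\lambda(Z-a)-\kappa\lambda^2V
\geq\frac{t}{2\kappa}-\frac{t}{4\kappa}=\frac{t}{4\kappa}.
$$
Proposition \ref{moment} now gives
$\p(Z\leq a)\,\p(B)\,e^{t/(4\kappa)}\leq 1$.
\qed

\noindent{\bf Remark.}
The monotonicity of the $V_i$ was used only to get $W_0\leq W_1$. So the
same proof gives (\ref{tail}) whenever $Z$ is non-decreasing and, for each
$k\leq m$, the sum $V_1^2+\cdots+V_{k-1}^2$ is non-decreasing in $x_k$.
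These assumptions do not imply (\ref{pointwise}). For example, they hold
for $Z=x_1\max(x_2,2x_3)$: here $V_1=Z$, while $V_1^2+V_2^2$ equals
$2x_1x_2$ when $x_3=0$ and $4x_1$ when $x_3=1$. Take $a=0$ and
$x=(1,1,1)$, so that $Z(x)=2$ and $V(x)=5$. The convex hull of $\A$
contains $\frac23(0,1,1)+\frac13(1,0,0)$, whose squared distance from $x$
is $2/3$. Thus $f_c(\A,x)\sqrt{V(x)}\leq\sqrt{10/3}<Z(x)-a$.

\section{Proof of Theorem 2.}

(1) Suppose that $a+\sqrt{V(x)t}\leq Z(x)\leq a$. Then $Z(x)=a$ and
$V(x)=0$. By monotonicity every $V_i$ vanishes at every $y\leq x$, so we
can switch off the coordinates of $x$ one at a time without changing $Z$.
Hence $a=Z(0,\ldots,0)$. Conversely, for this value of $a$ the origin lies
in both $\{Z\geq a+\sqrt{Vt}\}$ and $\{Z\leq a\}$, so the product of their
probabilities is at least $q^{2m}$ for all $t$.

(2) Take $Z=x_1+\cdots+x_m$. Then $V_i=x_i$, the hypotheses hold, and
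$V=Z$. Fix $z>0$ and put
$$
a=mp-z\sqrt{mpq},\qquad t=4qz^2,\qquad \xi=\frac{Z-mp}{\sqrt{mpq}}.
$$
For large $m$ we have $a>0$, so by (1) the condition $Z>a$ can be dropped.
The two events in (\ref{tail}) are then
$$
\Bigl\{\xi+z\geq 2z\sqrt{Z/(mp)}\Bigr\}
\qquad\mbox{and}\qquad
\{\xi\leq -z\}.
$$
As $m\to\infty$, $Z/(mp)\to 1$ in probability and $\xi$ converges in
distribution to a standard normal variable $g$. The left-hand side of
(\ref{tail}) therefore tends to $\p(g\geq z)^2$, and a bound $Ke^{-ct}$
would imply
$$
\p(g\geq z)^2\leq Ke^{-4cqz^2}\qquad\mbox{for all } z>0.
$$
Since $z^{-2}\log\p(g\geq z)\to -1/2$ as $z\to\infty$, this forces
$4cq\leq 1$.
\qed

\end{document}
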